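\documentclass[12pt,leqno]{article}
\usepackage{times}
\usepackage{amssymb}
\usepackage{amsmath}

\def\OO{{\cal O}}
\def\GL{{\rm GL}}
\def\SO{{\rm SO}}
\def\Sp{{\rm Sp}}
\def\Spin{{\rm Spin}}
\def\HSpin{{\rm HSpin}}
\def\PSO{{\rm PSO}}
\def\PSp{{\rm PSp}}
\def\Ind{{\rm Ind}}
\def\ad{{\rm ad}\,}
\def\pf{\noindent{\bf Proof. }}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the parametrization of\\ conjugacy classes in a sheet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Carnovale and Esposito that identifies the set of conjugacy classes in a sheet of a complex simple algebraic group with a shifted torus modulo its stabiliser in the Weyl group. The argument treats the simple factors of a centraliser one at a time. It requires no computation in spin groups, and it does not rely on the corresponding theorem for Lie algebras or on Borho's lemmas on conjugacy of Levi subalgebras.
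\end{abstract}

\section{Introduction}

The sheets of an algebraic group action are the maximal irreducible subsets on which the orbit dimension is constant. For the adjoint action on a complex semisimple Lie algebra their theory is due to Borho and Kraft \cite{BK,bo}. A sheet is given by a Levi subalgebra together with a rigid nilpotent orbit in it. The orbits in the sheet correspond to the points of the centre of the Levi subalgebra modulo a finite group, see \cite{kraft} for $\mathfrak{sl}_n$ and \cite[Satz 5.6]{bo} in general.

Carnovale and Esposito classified the sheets for the conjugation action of a reductive group $G$ in \cite{CE1}. Here a sheet $S$ is given by the connected centraliser $H$ of a semisimple element, a coset $C$ of $Z(H)^\circ$, and a rigid unipotent class in $H$. Their result \cite[Theorem 3.6]{CE2} states that $S/G$ is in bijection with the quotient of $C$ by its stabiliser in the Weyl group, provided $G$ is simple and is none of $\PSp_{2\ell}$, $\PSO_{2\ell}$, $\HSpin_{2\ell}$ with $\ell\geq5$. Following Borho, they reduce injectivity to a conjugacy problem for two Levi subgroups of a centraliser $M$. If at most one simple factor of $M$ is not of type $A$, they solve it by means of \cite[Lemma 5.5]{bo}. If there are two such factors, they compute instead with explicit torus elements, separately in the symplectic, odd spin and even spin groups. Another computation in coordinates, running through all isogeny classes in types $C$ and $D$, shows that the map is well defined.

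In this paper we give a shorter proof, see Theorem \ref{main}. From \cite{bo,CE2} we keep the reduction and the idea of cancelling the factors of type $A$. Both computations are replaced by one observation: the subspaces of the natural module on which {\em all} of $C$ acts as $1$ and as $-1$ keep the two factors of $M$ apart. In each factor, a parity argument then recovers the Levi subgroup from the induced partition. As conjugacy of Levi subgroups is insensitive to isogenies, spin groups need no separate treatment. The same parity argument, together with a comparison of three pairs of integers in $E_7$, proves all that we need of \cite[Lemma 5.5]{bo}. We use none of the lemmas in \cite{CE2}, and the proof also covers $\PSO_{2\ell}$ and $\HSpin_{2\ell}$ for $\ell\leq7$.

We claim no novelty for the statements in Section \ref{sec:levi}. Apart from Borho's lemma, they are close to the work of Spaltenstein, Kempken and Premet--Topley on induction in classical groups \cite{spa,kempken,PT}, and the case of $E_7$ can also be read from the tables in \cite{dGE}. A related statement for Lie algebras, comparing the sheets through an element with the sheets of the centraliser of its semisimple part, appears in \cite[Proposition 3.7]{GTW}.

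\section{Basic notions}

All groups are complex. Let $G$ be a simple algebraic group with maximal torus $T$ and Weyl group $W$. We write $g\cdot h=ghg^{-1}$, we denote by $G^x$ the centraliser of $x$, and by $G^{x\circ}$ its identity component. A Levi subgroup of a connected reductive group is the centraliser of a torus. The {\em type} of a reductive subgroup of maximal rank in a simple group is the multiset of irreducible components of its root system, with root lengths taken into account. We regard $B_1$, $C_1$, $D_2$ and $D_3$ as being of type $A$.

We denote by $\Ind_L^K\OO$ the class induced from a unipotent class $\OO$ of a Levi subgroup $L$ of $K$, see \cite{LS}. Induction is transitive, it commutes with isomorphisms and isogenies, and it can be computed in each simple factor of $K$ separately. A class is {\em rigid} if it is not induced from a proper Levi subgroup. This holds if and only if its components in the simple factors are rigid.

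We recall the description of a sheet $S$ of $G$ from \cite[Propositions 4.6, 4.8, 5.1, 5.3]{CE1}. The dense Jordan class of $S$ contains an element with Jordan decomposition $su$, where $s\in T$. We put
$$H=G^{s\circ},\qquad C=Z(H)^\circ s,\qquad \OO=H\cdot u.$$
The class $\OO$ is rigid in $H$. For $x\in C$ we have $C=Z(H)^\circ x$, and $H$ is the centraliser of $Z(H)^\circ$ in $G^{x\circ}$, hence a Levi subgroup of $G^{x\circ}$. The conjugacy classes contained in $S$ are exactly the classes
\begin{equation}\label{theta}
\theta(x)=G\cdot\left(x\,\Ind_H^{G^{x\circ}}\OO\right),\qquad x\in C.
\end{equation}
By \cite[Proposition 4.6]{CE1} this is the map $\theta\colon C\to S/G$ considered in \cite{CE2}. Let
$$W(S)=\{w\in W~|~w(C)=C\}.$$
Representatives of elements of $W(S)$ normalise $H$, because $H=C_G(C)^\circ$.

We shall use the following standard facts. Here $I(V)$ stands for $\Sp(V)$ or $\SO(V)$, according to the form on $V$.

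\begin{itemize}
\item[(F1)] The class of $\GL_n$ induced from the trivial class of $\GL_{a_1}\times\cdots\times\GL_{a_k}$ has Jordan type dual to the partition formed by the $a_i$. In particular, rigid classes are trivial in type $A$ \cite[\S 7.2]{CM}.

\item[(F2)] A rigid unipotent class of a simple group is stable under all automorphisms \cite[Lemma 3.9, Korollar 3.10]{bo}.

\item[(F3)] Levi subgroups of the same type in a simple group $K$ are conjugate, except possibly when all their simple factors are of type $A$ and $K$ is of type $D_n$ or $E_7$. In $E_7$ the only exceptions are $3A_1$, $A_3+A_1$ and $A_5$, with two conjugacy classes each \cite[\S 6]{BC}.

\item[(F4)] A Levi subgroup $L$ of $I(V)$ has the form
$$L=\GL_{a_1}\times\cdots\times\GL_{a_k}\times I(V_L),$$
where $V_L$ is the fixed space of $Z(L)^\circ$. In the orthogonal case $\dim V_L\neq2$. Two Levi subgroups with the same multiset $\{a_i\}$ are conjugate by an isometry of $V$. This isometry can be taken in $I(V)$ unless $V$ is orthogonal, $V_L=0$ and all $a_i$ are even \cite[\S 7.3]{CM}. An orthogonal Jordan type with only even parts corresponds to two classes in $\SO(V)$, and every isometry of determinant $-1$ interchanges them \cite[\S 5.1]{CM}.

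\item[(F5)] Consider a unipotent class of a Levi subgroup $\GL_r\times I(V')$ of $I(V)$ that is trivial in $\GL_r$ and has Jordan type $\mu$ on $V'$, padded with zeros. The Jordan type of the induced class is obtained by adding $2$ to the first $r$ parts of $\mu$ and then, if the result is not a Jordan type for $I(V)$, moving one box from the $r$-th part to the next one \cite[Theorem 7.3.3]{CM}. This correction is needed exactly when the number of odd parts (symplectic case) or of even parts (orthogonal case) among $\mu_1,\ldots,\mu_r$ is odd.
\end{itemize}

\section{Levi subgroups with a common induced class}\label{sec:levi}

In this section $K$ is a simple group. For a partition $\mu$ and $j\geq1$ we put $\sigma_j(\mu)=\mu_1+\cdots+\mu_j$.

\begin{lemma}\label{sums}
Let $L$ be a Levi subgroup of $K=I(V)$ as in {\rm (F4)}. Let a rigid class of $L$ have Jordan type $\mu$ on $V_L$, and let $\lambda$ be the Jordan type of the induced class. Put $\delta=0$ if $V$ is symplectic and $\delta=1$ if $V$ is orthogonal. Then
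\begin{equation}\label{formula}
\sigma_j(\lambda)=\sigma_j(\mu)+2\sum_{i=1}^k\min(a_i,j)-\epsilon_j,
\end{equation}
where $\epsilon_j=1$ if $j$ is one of the $a_i$ and $\sigma_j(\mu)-\delta j$ is odd, and $\epsilon_j=0$ otherwise.
\end{lemma}
\pf The class is trivial in the factors $\GL_{a_i}$ by (F1), so we may apply (F5) to one of them at a time. A step with $\GL_r$ adds $2\min(r,j)$ to each $\sigma_j$. The correction takes place when $\sigma_r-\delta r$ is odd. It lowers $\sigma_r$ by $1$ and changes no other $\sigma_j$. From then on $\sigma_r-\delta r$ is even, so no second correction occurs for the same $r$.\hfill$\Box$

\begin{lemma}\label{levi}
Let $\OO_1$ and $\OO_2$ be rigid classes in Levi subgroups $L_1$ and $L_2$ of $K$, with $\Ind_{L_1}^K\OO_1=\Ind_{L_2}^K\OO_2$. Then $L_1$ and $L_2$ are conjugate in $K$ in each of the following cases:
\begin{enumerate}
\item $K$ is of type $A$;
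\item $K=I(V)$, and the Jordan type of $\OO_1$ on $V_{L_1}$ equals that of $\OO_2$ on $V_{L_2}$;
\item $L_1$ and $L_2$ have the same type.
\end{enumerate}
\end{lemma}
\pf 1. This is immediate from (F1).

2. In \eqref{formula} we have $\epsilon_j\equiv\sigma_j(\lambda)-\sigma_j(\mu)$ modulo $2$. Hence $\lambda$ and $\mu$ determine every $\epsilon_j$, every sum $\sum_i\min(a_i,j)$, and so the multiset $\{a_i\}$. Thus $L_2=g\cdot L_1$ for an isometry $g$ of $V$. By (F4) we are done unless $V$ is orthogonal, $V_{L_1}=0$ and all $a_i$ are even. In that case all $\epsilon_j$ vanish, so $\lambda$ has only even parts. Moreover $\OO_1$ and $\OO_2$ are trivial, so $g$ preserves the induced class. By (F4) this forces $g\in K$.

3. By (F3) and (F1) we may assume that $K$ is of type $D_n$ or $E_7$, that all simple factors of $L_1$ and $L_2$ are of type $A$, and that $\OO_1$ and $\OO_2$ are trivial.

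Let $K=\SO_{2n}$ and let $L$ be either of $L_1$, $L_2$. Then $\mu=(1^{2m})$ with $m\in\{0,2,3\}$, and $\epsilon_j=0$ for even $j$. For $t=1,2$ we subtract \eqref{formula} for $j=2t$ from \eqref{formula} for $j=2t+2$ and obtain
$$\lambda_{2t+1}+\lambda_{2t+2}\equiv(\mu_{2t+1}+\mu_{2t+2})+2\,\#\{i~|~a_i=2t+1\}\pmod 4.$$
The bracket on the right is $2$ if $m>t$ and $0$ otherwise. The cardinality is the number of components $A_{2t}$ in the type of $L$. So $\lambda$ and the type of $L$ decide whether $m>1$ and whether $m>2$. They therefore determine $\mu$, and part 2 applies.

Let $K$ be of type $E_7$, with simple roots numbered as in \cite{bourbaki}. The highest root has coefficients $(2,2,3,4,3,2,1)$. For $J\subset\{1,\ldots,7\}$ we grade ${\rm Lie}(K)$ by giving $\alpha_i$ degree $0$ if $i\in J$ and degree $1$ otherwise. Let $d_J$ be the degree of the highest root. The class induced from the trivial class of the standard Levi subgroup $L_J$ contains $\exp e$, for $e$ generic in the sum of the spaces of positive degree. Clearly $(\ad e)^{2d_J+1}=0$. If the labelling by $0$ on $J$ and $2$ elsewhere is a weighted Dynkin diagram, then $\mathfrak{sl}_2$-theory gives an element of degree $1$, and hence a generic $e$, with $(\ad e)^{2d_J}\neq0$. This applies to the three sets $J$ below, whose labellings are the diagrams of the orbits $E_6$, $D_5$ and $D_4$, respectively \cite[\S 8.4]{CM}.
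$$
\begin{array}{|c|c|c|c|c|}
\hline
\mbox{type}&J&d_J&J'&d_{J'}\\
\hline
3A_1&\{2,5,7\}&11&\{1,4,6\}&9\\
A_3+A_1&\{2,4,5,7\}&7&\{3,4,5,7\}&6\\
A_5&\{2,4,5,6,7\}&5&\{1,3,4,5,6\}&3\\
\hline
\end{array}
$$
In each row $d_{J'}<d_J$, so $L_J$ and $L_{J'}$ induce different classes. In particular they represent the two conjugacy classes of Levi subgroups of that type, and the claim follows.\hfill$\Box$

\section{A parametrization of the classes in a sheet}

From now on we assume:
\begin{equation}\label{hyp}
\begin{array}{c}
G\mbox{ is not }\PSp_{2\ell}\mbox{ with }\ell\geq5,\\
\mbox{and it is not }\PSO_{2\ell}\mbox{ or }\HSpin_{2\ell}\mbox{ with }\ell\geq8.
\end{array}
\end{equation}
Every group allowed in \cite[Theorem 3.6]{CE2} satisfies this condition. We use it only through the next lemma.

\begin{lemma}\label{cases}
For $x\in T$ one of the following holds.
\begin{itemize}
\item[{\rm (a)}] At most one simple factor of $G^{x\circ}$ is not of type $A$.
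\item[{\rm (b)}] $G$ is a symplectic, special orthogonal or spin group, with natural module $V$, and $G^{x\circ}$ has exactly two such factors $K_+$ and $K_-$. The image of $K_\pm$ in $\GL(V)$ is $I(V_\pm)$, where $V_\pm$ is the eigenspace of $x$ for the eigenvalue $\pm1$.
\item[{\rm (c)}] $G=\PSp_8$, the group $G^{x\circ}$ is of type $2C_2$, and an element of $G^x$ interchanges its two factors.
\end{itemize}
\end{lemma}
\pf The Dynkin diagram of $G^{x\circ}$ is a proper subdiagram of the extended Dynkin diagram of $G$ \cite[Proposition 30]{MS}. A component that is not of type $A$ contains a branch node or a multiple edge. So if (a) fails, $G$ is of type $B_\ell$, of type $C_\ell$ with $\ell\geq4$, or of type $D_\ell$ with $\ell\geq8$. By \eqref{hyp}, either $G$ is one of the groups in (b), or $G=\PSp_8$. In the first case the image of $G^{x\circ}$ in $\GL(V)$ is the product of $I(V_+)\times I(V_-)$ with general linear groups, whence (b). In the second case $x$ lifts to an element of $\Sp_8$ whose eigenspaces for $1$ and $-1$ both have dimension $4$. An isometry interchanging them conjugates this lift to its negative, whence (c).\hfill$\Box$

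\bigskip

For $G$ as in (b) and $Y\subset G$ we put
$$V_\pm(Y)=\{v\in V~|~yv=\pm v\mbox{ for all }y\in Y\},$$
so that $gV_\pm(Y)=V_\pm(g\cdot Y)$ for $g\in G$. Let $x$ be as in (b) and let $L$ be a Levi subgroup of $G^{x\circ}$. The torus $Z(L)^\circ$ has the same image in $\GL(V_\pm)$ as the connected centre of $L\cap K_\pm$. With the notation of (F4), this gives
\begin{equation}\label{key}
(V_\pm)_{L\cap K_\pm}=V_\pm\left(Z(L)^\circ x\right).
\end{equation}
The right hand side depends only on the coset, and not on the point $x$ chosen in it.

\begin{theorem}\label{main}
Let $G$ be a simple group satisfying \eqref{hyp} and let $S$ be a sheet of $G$. Then $\theta$ induces a bijection between $C/W(S)$ and $S/G$.
\end{theorem}
\pf The map $\theta$ is onto by the description \eqref{theta} of $S$.

\medskip
\noindent\underline{The map $\theta$ is constant on $W(S)$-orbits.} Let $\dot w$ represent $w\in W(S)$. We apply Lemma \ref{cases} to $s$. In case (c) the group $H$ is semisimple, so $C$ is a point and there is nothing to prove. Otherwise $\dot w$ normalises each simple factor of $H$ that is not of type $A$. This is clear in case (a). In case (b), equation \eqref{key} with $L=H$ gives $V_\pm=V_\pm(C)$, and $\dot w$ preserves both of these spaces. Hence $\dot w\cdot\OO=\OO$ by (F1) and (F2), and conjugating \eqref{theta} by $\dot w$ gives $\theta(x)=\theta(w(x))$ for all $x\in C$.

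\medskip
\noindent\underline{Each fibre of $\theta$ is a single $W(S)$-orbit.} Let $\theta(x)=\theta(x')$ and put $M=G^{x\circ}$. Choose $g\in G$ conjugating an element of $x'\,\Ind_H^{G^{x'\circ}}\OO$ to an element of $x\,\Ind_H^M\OO$, and put $H'=g\cdot H$ and $\OO'=g\cdot\OO$. By uniqueness of the Jordan decomposition $g\cdot x'=x$. Therefore $H'$ is a Levi subgroup of $M$, and
$$g\cdot C=Z(H')^\circ x,\qquad \Ind_{H'}^M\OO'=\Ind_H^M\OO.$$

It suffices to find $h\in G^x$ with $h\cdot H'=H$. Indeed, $hg$ then normalises $H$, maps $x'$ to $x$, and maps $C$ to $Z(H)^\circ x=C$. After multiplying it by an element of $H$, which centralises $C$, we may assume that it also normalises $T$. It then represents an element of $W(S)$ taking $x'$ to $x$.

For every simple factor $K$ of $M$, the components of $\OO$ and $\OO'$ in the Levi subgroups $H\cap K$ and $H'\cap K$ are rigid and induce the same class of $K$. If these Levi subgroups are conjugate in $K$ for every $K$, then $h$ can be found in $M$. For the factors of type $A$ they are conjugate by Lemma \ref{levi}(1). For the other factors we apply Lemma \ref{cases} to $x$.

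(a) Suppose that one factor $K$ remains. The groups $H$ and $H'$ have the same type, being conjugate in $G$, and so do their intersections with each of the other factors. Cancelling these, we see that $H\cap K$ and $H'\cap K$ have the same type. Lemma \ref{levi}(3) applies.

(b) By \eqref{key}, the subspaces of $V_\pm$ attached to $H\cap K_\pm$ and $H'\cap K_\pm$ are $V_\pm(C)$ and $V_\pm(g\cdot C)$. The element $g$ carries the first onto the second, and it carries $\OO$ to $\OO'$. So the Jordan types on these subspaces agree, and Lemma \ref{levi}(2) applies to $K_+$ and to $K_-$.

(c) A Levi subgroup of a group of type $C_2$ has empty or irreducible root system, and its type determines it up to conjugacy. Hence the type of $H$ determines the conjugacy classes of its intersections with the two factors of $M$, up to interchanging the factors. This interchange is realised in $G^x$, so $H'$ is conjugate to $H$ under $G^x$.\hfill$\Box$

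\begin{remark}{\rm
The unipotent parts cannot be dispensed with in case (b). In $\Sp_{16}$, with the usual coordinates on $T$, take
$$C=\{(1,1,-1,-1,a,a,b,c)~|~a,b,c\in{\mathbb C}^*\}.$$
The points with $(a,b,c)=(2,3,3)$ and $(3,2,2)$ are conjugate under $W$. They are not conjugate under $W(S)$, which can only replace $a$ by $a^{\pm1}$. The matrix computation for this case in the arXiv version of \cite{CE2} uses only the conjugacy of the semisimple parts, so it has to be supplemented for such cosets. The proof above makes no assumption on the multiplicities of the eigenvalues.}
\end{remark}

\end{document}
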